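# Simon's congruence in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer and Kufleitner computed shortlex normal forms for Simon's congruence in space O(|A| log n). They asked whether logarithmic space suffices when the alphabet A is part of the input, and they asked for lower bounds. We show that deterministic space O(log n) suffices. The proof replaces their sequential deletion procedure by a closed formula: each position has a threshold, independent of k, and survives exactly when k reaches that threshold. We also show that the problem is equivalent under constant-depth reductions to reachability in layered grid graphs of outdegree one. It is NC¹-hard for alphabets of logarithmic size and TC⁰-complete for every fixed alphabet with at least two letters.

## 1. Introduction

Write u ≼ v if u is a (scattered) subword of v. Write u ∼ₖ v if u and v have the same subwords of length at most k. For a word w over an ordered alphabet A, the *shortlex normal form* nfₖ(w) is the lexicographically least among the shortest words congruent to w. Throughout, n is the total length of the input words, and k is part of the input.

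### Previous results

- Fleischer and Kufleitner [7] compute nfₖ(w) in time O(|A|n) or, alternatively, in deterministic space O(|A| log n).
- Barker, Fleischmann, Harwardt, Manea and Nowotka [2] improve the time to O(n), for a given k and an integer alphabet.
- Gawrychowski, Kosche, Koß, Manea and Siemer [8] find the largest k with u ∼ₖ v, and a shortest distinguishing word, in time O(n).

These linear-time algorithms use linearly many memory words. To my knowledge, the space bound for normal forms in [7] has not been improved. That paper asks whether it can be lowered to nondeterministic, or even deterministic, logarithmic space for arbitrary alphabets. It also asks for lower bounds.

For the decision problem alone, guessing a distinguishing word gives membership in coNL = NL, and hence deterministic space O(log² n).

### New results

The main theorem answers the space question in its stronger form.

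**Theorem 1.** With the alphabet part of the input, nfₖ(w) is computable in deterministic space O(log n), together with its attributes (defined in Section 2). The same space suffices to decide u ∼ₖ v. For u ≠ v, it also suffices to find the largest k with u ∼ₖ v and the shortlex-least word that is a subword of exactly one of u and v.

This bound is optimal. For k = n the test is equality of two words, which needs space Ω(log n) by the standard crossing-sequence argument.

The same method strengthens the time bound of [2] to handle all k at once.

**Theorem 2.** After O(n)-time preprocessing of w, one can output nfₖ(w) for any given k in time O(1 + |nfₖ(w)|).

The remaining results give lower bounds and matching upper bounds. Let 1LGGR be the reachability problem for directed graphs on a grid {0,…,N}² in which each vertex (a,b) has at most one outgoing edge, leading to (a+1,b) or to (a,b+1). This problem was studied in [1]. It lies in L and is not known to be L-hard.

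**Theorem 3.** With the alphabet part of the input, computing nfₖ(w), deciding u ∼ₖ v, and 1LGGR are equivalent under AC⁰ Turing reductions. Deciding u ∼ₖ v is NC¹-hard under AC⁰ many-one reductions, even when |A| = O(log n).

**Theorem 4.** Fix the alphabet A.

1. The normal form nfₖ(w) is computable in TC⁰. If |A| ≥ 2, deciding u ∼ₖ v is TC⁰-complete under AC⁰ Turing reductions.
2. The normal form is computable *simultaneously* in time O(n) and with O(log n) bits of work space.

### Conventions

Letters are integers of O(log n) bits. Time bounds refer to the word RAM. Space bounds assume read-only input and write-only output. We may assume k ≤ n+1, since for k > n the class of a word of length n is a singleton.

Circuit classes and reductions are DLOGTIME-uniform. Thus AC⁰ corresponds to first-order logic with arithmetic on positions, and TC⁰ adds counting [3]. An AC⁰ Turing reduction is an AC⁰ circuit family with oracle gates. Intervals consist of integers.

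## 2. Preliminaries

A word *distinguishes* u and v if it is a subword of exactly one of them. Let d(u,v) be the least length of such a word, with d(u,u) = ∞. Thus u ∼ₖ v if and only if d(u,v) > k.

The following facts are elementary, and (a)–(c) go back to Simon; see [11, 12]. We also use their mirror images.

**Lemma 5.** Let c be a letter.

- **(a)** If u ≼ v ≼ w, then d(u,w) = min{d(u,v), d(v,w)}.
- **(b)** d(pcs, ps) = d(pc,p) + d(cs,s) − 1.
- **(c)** If c does not occur in s, then d(cs,s) = 1. Otherwise d(cs,s) = 1 + d(s,s′), where s′ is the suffix of s after its first c.
- **(d)** If pcs ∼ₖ pcs′ and x = d(pc,p) ≤ k, then $s\sim_{k-x}s'$.
- **(e)** If s ∼ₘ s′, then min{d(cs,s), m+1} = min{d(cs′,s′), m+1}.

*Proof.* (a) The three sets of subwords are nested.

(b) A subword of pcs that is not a subword of ps must use the displayed c. It therefore has the form z₁cz₂ with z₁ ≼ p, z₁c ⋠ p, z₂ ≼ s and cz₂ ⋠ s. Conversely, no such word embeds in ps, because its displayed c would have to lie in p or in s. The four conditions say exactly that z₁c distinguishes pc from p, and that cz₂ distinguishes cs from s.

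(c) The words distinguishing cs from s are the words cq with q ≼ s and cq ⋠ s. If c is absent from s, take q empty. Otherwise cq ⋠ s means q ⋠ s′.

(d) Choose z of length x with z ≼ pc and z ⋠ p. For all words q and t, we have zq ≼ pct if and only if q ≼ t. Apply this with t = s and t = s′, for |q| ≤ k−x.

(e) For every h ≤ m, we have cs ∼ₕ s if and only if cs′ ∼ₕ s′. ∎

Let w = a₁⋯aₙ. Write $w_{<i}, w_{\le i}, w_{>i}, w_{\ge i}$ for its prefixes and suffixes. The *attribute* of position i is (xᵢ,yᵢ), where

$$x_i=d(w_{\le i},w_{<i}),\qquad y_i=d(w_{\ge i},w_{>i}).$$

Thus xᵢ is the least length of a word whose leftmost embedding in w ends at i, and symmetrically for yᵢ. These are the attributes of [7].

Put $y_{n+1}=0$. Let ν(i) be the next position after i carrying the letter aᵢ, or n+1 if there is none. Put ν(n+1) = n+1. Parts (a) and (c) of Lemma 5 give

$$d(w_{>i},w_{>j})=\min_{i<l\le j}y_l \qquad (i<j\le n), \tag{1}$$

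$$y_i=1+\min_{i<l\le \nu(i)}y_l \qquad (i\le n). \tag{2}$$

A word is *k-reduced* if all its attributes satisfy x+y ≤ k+1. A *tight block* of such a word is a maximal interval of positions having one common attribute (x,y) with x+y = k+1. The letters of a tight block are distinct: if i and ν(i) both lay in it, (2) would give y = y+1.

We use the following theorem of Fleischer and Kufleitner.

**Theorem 6** ([7, Theorem 4, Lemma 5, Proposition 6, Theorem 8]). If u is k-reduced, then sorting the letters of each tight block increasingly produces nfₖ(u). The sorting does not change the sequence of attributes.

## 3. A closed formula for the deletions

The algorithms of [7] and [2] reach a k-reduced word by deleting letters from right to left. A deletion can change the attributes used in later decisions, so these algorithms carry information about every letter of the alphabet. We show that the outcome can be read directly from the attributes of the *original* word.

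For a position i, let j(i) be the least j > i with aⱼ = aᵢ and xⱼ ≤ xᵢ. If there is none, let j(i) = n+1. Define the *threshold*

$$\kappa_i=x_i+\min_{i<l\le j(i)}y_l. \tag{3}$$

In particular, κᵢ = xᵢ when j(i) = n+1.

**Theorem 7.** For k ≥ 0, let u be the subword of w formed by the positions i with κᵢ ≤ k. Then u ∼ₖ w, and u is k-reduced. The letter coming from position i has, in u, the attribute

$$\bigl(x_i,\ \min\{y_i,\ k+1-x_i\}\bigr).$$

*Proof.* Consider the following procedure. Start with sₙ empty and process i = n,…,1.

- If $w_{<i}s_i\sim_k w$, *delete* i and set $s_{i-1}=s_i$.
- Otherwise *keep* i and set $s_{i-1}=a_is_i$.

Thus sᵢ consists of the kept positions after i, and $w_{\le i}s_i\sim_k w$ for every i. In particular s₀ ∼ₖ w.

Put y′ᵢ = d(aᵢsᵢ,sᵢ). Lemma 5(b) gives

$$i\text{ is kept}\iff x_i+y'_i\le k+1. \tag{4}$$

Applying Lemma 5(d) to $w_{\le i}s_i\sim_k w_{\le i}w_{>i}$ gives

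$$s_i\sim_{k-x_i}w_{>i}\qquad\text{whenever }x_i\le k. \tag{5}$$

Say that a position j *covers* i if

$$j>i,\qquad a_j=a_i,\qquad x_j\le x_i\le k,\qquad w_{>i}\sim_{k-x_i}w_{>j}.$$

This relation is defined in the original word. It is transitive, because xⱼ ≤ xᵢ implies k−xⱼ ≥ k−xᵢ.

In Steps 1 and 2, assume xᵢ ≤ k, and write c = aᵢ and m = k−xᵢ.

**Step 1: if i is deleted, then a kept position covers i.**

By (4), y′ᵢ > m+1. By Lemma 5(c), the letter c occurs in sᵢ, and the first kept c-position j > i satisfies d(sᵢ,sⱼ) > m.

Since sⱼ ≼ csⱼ ≼ sᵢ, Lemma 5(a) gives y′ⱼ ≥ m+1. As j is kept, (4) yields

$$x_j\le k+1-y'_j\le k-m=x_i.$$

We can therefore apply (5) at both i and j to obtain

$$w_{>i}\sim_m s_i\sim_m s_j\sim_m w_{>j}.$$

So j covers i.

**Step 2: if some position j covers i, then i is deleted.**

If j is deleted, then by Step 1 a kept position covers j, and by transitivity it covers i. So we may assume that j is kept. By (5) and xⱼ ≤ xᵢ,

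$$s_i\sim_m w_{>i}\sim_m w_{>j}\sim_m s_j.$$

The word csⱼ is a suffix of sᵢ. Hence the suffix s′ after the first c of sᵢ satisfies sⱼ ≼ s′ ≼ sᵢ, and Lemma 5(a) gives d(sᵢ,s′) > m. By Lemma 5(c), y′ᵢ > m+1. So i is deleted by (4).

**Step 3: i is kept if and only if κᵢ ≤ k.**

If xᵢ > k, then i is deleted by (4), and κᵢ > k.

Suppose xᵢ ≤ k. By Steps 1 and 2, i is deleted exactly when it is covered. By (1), this means that some position j > i with aⱼ = aᵢ and xⱼ ≤ xᵢ satisfies

$$x_i+\min_{i<l\le j}y_l>k.$$

The left side is nonincreasing in j, so it suffices to test the first candidate, j(i). That test is κᵢ > k. If there is no candidate, then i is kept and κᵢ = xᵢ ≤ k. Hence u = s₀.

**Step 4: the attributes in u.**

Let i be kept, and write u = taᵢsᵢ with $t\preccurlyeq w_{<i}$. The attribute of this letter in u is (x′ᵢ,y′ᵢ), where x′ᵢ = d(taᵢ,t). By (4), both xᵢ and y′ᵢ are at most k.

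By (5) and Lemma 5(e),

$$\min\{y'_i,k+1-x_i\}=\min\{y_i,k+1-x_i\}.$$

By (4), the left side is y′ᵢ. This gives the second coordinate.

For the first coordinate, note that $ts_i\preccurlyeq w_{<i}s_i\preccurlyeq w$. If tsᵢ were ∼ₖ-congruent to w, the middle word would be too, and i would have been deleted. Hence tsᵢ ≁ₖ u, and Lemma 5(b) gives

$$x'_i+y'_i\le k+1. \tag{6}$$

This shows that u is k-reduced.

Finally, $ta_is_i\sim_k w_{<i}a_is_i$. The mirror image of Lemma 5(d) gives $t\sim_{k-y'_i}w_{<i}$, and the mirror image of Lemma 5(e) then gives

$$\min\{x'_i,k+1-y'_i\}=\min\{x_i,k+1-y'_i\}.$$

By (6) the left side is x′ᵢ, and by (4) the right side is xᵢ. ∎

**Example.** For the running example of [7] we obtain:

| letter | b | a | c | b | a | a | b | a | d | a |
|---|---|---|---|---|---|---|---|---|---|---|
| x | 1 | 1 | 1 | 2 | 2 | 3 | 3 | 4 | 1 | 2 |
| y | 2 | 2 | 1 | 2 | 3 | 2 | 1 | 2 | 1 | 1 |
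| κ | 1 | 1 | 1 | 2 | 3 | 4 | 3 | 5 | 1 | 2 |

The reduced words for k = 1, 2, 3, 4 are bacd, bacbda, bacbabda and bacbaabda.

## 4. Logarithmic space

It remains to compute a single attribute without keeping a counter for each letter. For a position i, define a nondecreasing map Fᵢ on [i,n+1] by

$$F_i(r)=\max_{i\le l\le r}\nu(l).$$

The next lemma is an algorithmic form of Simon's characterization of u ∼ₖ uv by factorizations with nested alphabets [13].

**Lemma 8.** The number yᵢ is the least t with $F_i^t(i)=n+1$.

*Proof.* Draw an edge from l to l′ whenever l < l′ ≤ ν(l). By (2), yᵢ is the distance from i to n+1 in this graph. The vertices at distance at most one from an interval [i,r] form the set

$$\bigcup_{i\le l\le r}[l,\nu(l)]=[i,F_i(r)].$$

By induction, the vertices at distance at most t from i form $[i,F_i^t(i)]$. ∎

**Proof of Theorem 1.** Scanning the input computes ν(l), and hence Fᵢ(r), with a constant number of pointers. By Lemma 8, yᵢ is computable in space O(log n). By symmetry, so is xᵢ.

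Loops over positions, recomputing attributes when needed, now give j(i) and κᵢ in space O(log n). By Theorem 7, we can output a k-reduced word congruent to w, together with its attributes, in this space.

Given that output, a constant number of pointers suffices to sort each tight block: repeatedly scan the block for the next larger letter. Logarithmic-space functions are closed under composition. Theorem 6 therefore gives nfₖ(w) and its attributes in space O(log n).

Comparing normal forms decides u ∼ₖ v. Trying k = 1, 2, … computes d(u,v) for u ≠ v, and the largest k with u ∼ₖ v is d(u,v)−1.

To output the shortlex-least distinguishing word, maintain two suffixes u′ and v′, initially u and v. If d(u′,v′) = 1, output the least letter occurring in exactly one of them and stop. Otherwise they contain the same letters. For each such letter c, the word cq distinguishes u′ and v′ exactly when q distinguishes their suffixes after the first c. Output the least c for which these suffixes have d-value d(u′,v′)−1, and continue with them. Only two pointers are kept between rounds. ∎

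## 5. All normal forms after linear preprocessing

**Proof of Theorem 2.** The preprocessing has four steps.

1. Radix-sort the letters and replace them by their ranks 1,…,σ.
2. Compute all xᵢ by the linear-time stack algorithm of [2, Section 3, phase 1a]. Run it on the reversed word to get all yᵢ.
3. Compute all j(i). On the list of occurrences of each letter, this is the "next smaller or equal value" problem, which one stack pass solves.
4. Build a range-minimum structure for y, compute all κᵢ by (3), and build a range-minimum structure for κ. Such structures take linear time to build and return the position of a minimum in constant time [6].

For k = 0, the answer is empty. For k ≥ 1, list the positions with κᵢ ≤ k recursively, starting from [1,n]. In a nonempty interval, find a position of minimum threshold. If that threshold exceeds k, stop. Otherwise recurse to its left, report it, and recurse to its right. This lists the ℓ = |nfₖ(w)| surviving positions in order, in time O(1+ℓ).

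Theorem 7 supplies their attributes. Treat each tight block as one group and each other surviving position as a singleton group. Number the groups from left to right, and radix-sort the pairs (group, letter) in time O(ℓ+σ). Every letter of w occurs in nfₖ(w) when k ≥ 1, so σ ≤ ℓ. By Theorem 6, the result is nfₖ(w). ∎

## 6. The complexity for unbounded alphabets

We use the following intermediate problem.

> **MON.** Given tables of nondecreasing maps $f_1,\dots,f_T:[1,m]\to[1,m]$ and s, r ∈ [1,m], decide whether $f_T(\cdots f_1(s)\cdots)\le r$.

Parallel queries for all r determine the value of the composition. In this section, "reduces" refers to AC⁰ Turing reductions unless stated otherwise.

### 6.1 From normal forms to MON

**Lemma 9.** Given w, k and the attributes of w, the word nfₖ(w) is computable in TC⁰. Consequently, computing normal forms reduces to MON.

*Proof.* By (3), the set K = {i : κᵢ ≤ k} is first-order definable from the given data. By Theorem 7, positions i < j of K lie in one tight block of the reduced word exactly when every l ∈ K ∩ [i,j] satisfies $x_l=x_i$ and $x_l+y_l\ge k+1$.

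Order K by letter within a tight block, and by position otherwise. This order is first-order definable. By Theorem 6, counting the predecessors of i gives the place of aᵢ in the normal form. This proves the first statement.

The tables of the maps Fᵢ are first-order definable from w, and yᵢ ≤ n. By Lemma 8 and its mirror image, O(n²) parallel MON queries determine all attributes. Counting also reduces to MON: for bits $b_1,\dots,b_T$, apply the maps z ↦ min{z+bₜ, T+1} to the starting value 1. So the counting gates can be replaced by MON queries. ∎

### 6.2 From MON to Simon's congruence

We use Hébrard's *arch factorization* [9]. Scan a word over an alphabet B, and cut whenever every letter of B has been seen since the previous cut. The completed factors are the *B-arches*. Call a letter *missing* if it has not been seen since the last cut.

A word with at least k arches contains every word of length at most k over B as a subword. Suppose instead that a word has t < k arches. Their last letters, followed by a letter missing at the end, form a non-subword of length t+1. Hence, if P lists the letters of B, every W ∈ B* satisfies

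$$W\sim_k P^k\iff W\text{ has at least }k\text{ arches}. \tag{7}$$

**Lemma 10.** There is an AC⁰ many-one reduction from MON to testing Simon's congruence. It uses an alphabet of 2m letters.

*Proof.* Let B = {α₁,…,αₘ, β₁,…,βₘ}. For a nondecreasing map f, put

$$G(f)=\Bigl(\prod_{z=1}^{m}\alpha_z\,\gamma_{z,1}\cdots\gamma_{z,m}\Bigr)\alpha_1\cdots\alpha_m,
\qquad
\gamma_{z,j}=\begin{cases}\beta_j&\text{if }j>f(z),\\ \alpha_z&\text{otherwise.}\end{cases}$$

Suppose the scan enters G(f) with missing set {α₁,…,αₛ}, where s ≥ 1. The first occurrences of α₁,…,αₘ in G(f) appear in that order. So an arch ends at the first letter of the factor with index z = s.

The remainder of G(f) contains every α-letter. It contains βⱼ exactly when j > f(z) for some z ≥ s. By monotonicity, this means j > f(s). In particular β₁ is absent, so no further arch ends. Thus the scan completes exactly one arch and leaves with missing set $\{\beta_1,\dots,\beta_{f(s)}\}$.

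Let Ḡ(f) be G(f) with the roles of α and β exchanged. By appending an identity map if necessary, assume that T is even. Define

$$W=\alpha_{s+1}\cdots\alpha_m\,\beta_1\cdots\beta_m\;G(f_1)\,\bar G(f_2)\cdots G(f_{T-1})\,\bar G(f_T)\;\alpha_1\cdots\alpha_r.$$

Just before the final factor α₁⋯αᵣ, the scan has completed T arches. Its missing set is $\{\alpha_1,\dots,\alpha_{s'}\}$, where $s'=f_T(\cdots f_1(s)\cdots)$. The final factor completes another arch exactly when s′ ≤ r. By (7),

$$s'\le r\iff W\sim_{T+1}P^{T+1}.$$

Pad the initial factor to length 2m with copies of βₘ, and the final factor to length m with copies of αᵣ. This does not affect the argument. All factor lengths then depend only on m, and each output letter is first-order definable. ∎

### 6.3 Equivalence with grid reachability

**Lemma 11.** MON and 1LGGR reduce to each other.

*Proof.* Regard the vertex (a,b) as *place* a at *time* a+b. An edge advances time by one, and either keeps the place or increases it by one.

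Given a grid graph, let $h_\tau(a)=a+1$ if there is an edge increasing the place from a at time τ. Otherwise let $h_\tau(a)=a$. Each $h_\tau$ is nondecreasing, since $h_\tau(a)\le a+1\le h_\tau(a+1)$. Parallel MON queries give the whole trajectory of the source under these maps. The target is reachable exactly when it lies on this trajectory and every earlier step is an edge of the graph. This is a first-order condition.

Conversely, we simulate a nondecreasing map f on [1,m] by 2m time steps. Put g(s) = m+f(s). At step τ ∈ [0,2m−1], let the edge at place z keep the place if

$$z=g(s')\le s'+\tau\quad\text{for some }s'\in[1,m],$$

and let it increase the place otherwise.

We claim that a path starting at s ∈ [1,m] is at place min{s+τ, g(s)} after τ steps. This holds for τ = 0. For the induction step there are two cases.

- If s+τ ≥ g(s), the witness s′ = s makes the path stay at g(s).
- If z = s+τ < g(s), any witness would satisfy s′ ≥ s. Then g(s′) ≥ g(s) > z, a contradiction. So the path moves.

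After 2m steps the path is therefore at m+f(s).

Concatenate these constructions for $f_1,\dots,f_T$, starting at time m and shifting the places of stage t by (t−1)m. This gives a first-order definable graph on a grid with N = m+2mT. The path from place s at time m ends at place $Tm+f_T(\cdots f_1(s)\cdots)$ at time N. So r parallel reachability queries decide the MON instance. ∎

### 6.4 Hardness for logarithmic alphabets

Formulas have been evaluated by planar reachability in [1, 4] and by monotone maps in [10]. We need a version of this idea with only logarithmically many states.

**Lemma 12.** MON is NC¹-hard under AC⁰ many-one reductions, even when m = O(log T).

*Proof.* Consider the problem of evaluating a complete binary tree of depth D, with alternating levels of ∧ and ∨, from its $2^D$ leaf bits. This problem is NC¹-hard. Indeed, NC¹ equals alternating logarithmic time (see [3]), and the computation tree of such a machine can be padded to this form.

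We use the states [−D−1,D+1]. Each map below fixes all states not mentioned, and each is nondecreasing.

- The *leaf map* sends −1, 0 and 1 to 1 if the leaf is true, and to −1 if it is false.
- The *middle map* of an ∨-node of height h ≥ 1 sends h to h+1, and all of [−h,h−1] to 0.
- The *middle map* of an ∧-node of height h ≥ 1 sends −h to −h−1, and all of [−h+1,h] to 0.
- The *closing map* at height h ≥ 1 sends h to h+1 and −h to −h−1.

The program of a leaf is its leaf map. The program of an inner node consists of the left child's program, the middle map, the right child's program and the closing map, in that order.

We claim that the program of a node of height h fixes every z with |z| > h+1. Moreover, it sends 0 to h+1 if the node is true, and to −h−1 if it is false.

The first assertion is immediate. The second follows by induction. If the left child decides the node's value, the middle map moves the state to the correct one of ±(h+1), and the rest of the program fixes it. Otherwise the middle map resets the state to 0, and the right child determines the result.

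For uniformity, number the leaves by D-bit strings, and follow each leaf map by D slots. Slot h holds:

- the closing map of height h, if the leaf number ends in $1^h$;
- the middle map of height h, if the leaf number ends in $01^{h-1}$;
- the identity otherwise.

This first-order definable sequence is the root's program, padded with identities. It has length $T=(D+1)2^D$ and uses m = 2D+3 states. After reversing the order of the states and renumbering them, the question whether 0 is sent to a positive state is a MON instance. ∎

**Proof of Theorem 3.** Testing the congruence reduces to computing normal forms. That problem reduces to MON by Lemma 9, and MON reduces to testing the congruence by Lemma 10. Lemma 11 adds 1LGGR to these equivalent problems. Lemmas 12 and 10 give NC¹-hardness with 4D+6 letters and words of length at least $2^D$. ∎

## 7. Fixed alphabets

We first restate the map Fᵢ. Let i ≤ r ≤ n, and let B be the set of letters of aᵢ⋯aᵣ. The maximum defining Fᵢ(r) is attained at the last occurrence in [i,r] of some letter of B. Therefore:

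> **(★)** Fᵢ(r) is the least r′ > r such that $a_{r+1}\cdots a_{r'}$ contains every letter of B. If there is no such position, Fᵢ(r) = n+1.

### 7.1 Constant depth

We use a known result [5, 14]. If all groups in the transition monoid of a finite automaton are solvable, then its language is definable in first-order logic with order and modular counting quantifiers. In particular, the language is in uniform TC⁰.

**Lemma 13.** For each fixed nonempty alphabet B, the set of words over B that are concatenations of complete B-arches is in TC⁰.

*Proof.* The states of the arch automaton are the proper subsets S of B. A letter a sends S to S∪{a}, unless this set is B, in which case the next state is ∅. The initial and only final state is ∅. We show that every group G in its transition monoid is abelian.

Let e be the identity of G, and let Q be the image of e. Then G acts faithfully on Q by permutations. We may assume that G contains some g ≠ e. Let the word z represent g.

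Suppose z omits a letter of B. We check that z² and z³ act identically from every state. If the first copy of z completes no arch, further copies change nothing. If it completes an arch, the state after two or more copies is the set of letters of z. Thus g² = g³, which contradicts g ≠ e.

So z contains every letter of B, and so does a positive power z′ of z representing e. Reading z′ from any state completes an arch. Hence each state in Q is the set of letters of a suffix of z′. It follows that Q is a chain under inclusion.

Now record the number of completed arches as well. Order the pairs (t,S), with t ∈ ℤ, by

$$(t,S)\le(t',S')\iff t<t'\ \text{ or }\ (t=t'\text{ and }S\subseteq S').$$

A letter a sends (t,S) to (t,S∪{a}), or to (t+1,∅) if it completes an arch. This map is nondecreasing. For two pairs with t = t′ this is immediate. If t < t′, the image of (t,S) is at most (t+1,∅), which is at most (t′,S′) and hence at most the image of (t′,S′).

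Since Q is a finite chain, ℤ×Q is order-isomorphic to ℤ. A word representing an element of G acts on ℤ×Q as a nondecreasing bijection, and hence as a translation. Translations commute, so G is abelian. ∎

**Proof of Theorem 4(1).** By Lemma 9 and symmetry, it suffices to compute each yᵢ in TC⁰. We follow the iteration of Lemma 8 in phases, starting at r = i.

In one phase, let B be the set of letters of aᵢ⋯aᵣ, and let z be the longest prefix of $w_{>r}$ that lies in B*. By (★), the next iterates that fall inside z are exactly the ends of the B-arches of z. Lemma 13, applied to all prefixes of z in parallel, identifies these positions. There are only constantly many choices for B.

Count these positions, and let r′ be the last one, or r if there is none. End the phase with one further iteration, from r′ to Fᵢ(r′). The whole phase is computable in TC⁰.

The new position lies beyond z. So either it is n+1, or the next phase has a strictly larger set B. There are thus at most |A| phases, and adding their iteration counts gives yᵢ in TC⁰.

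For hardness, take two letters a and b, and define the morphism φ by φ(0) = aa and φ(1) = ab. The number of {a,b}-arches of φ(z) is the number of ones in z. By (7), $\varphi(z)\sim_k(ab)^k$ exactly when z has at least k ones. So Majority reduces to the test. ∎

### 7.2 Linear time and logarithmic space together

**Proof of Theorem 4(2).** We first produce y₁,…,yₙ in this order, in linear time and with O(1) memory words.

Consider a finite automaton whose states are pairs (B,S) of subsets of A. On a letter a, it *ticks* and moves to (S∪{a},∅) if B ⊆ S∪{a}. Otherwise it moves to (B,S∪{a}).

Let *cut p* be the boundary just after position p. Let *run i* start at cut i in state ({aᵢ},∅) and read the rest of w. By (★) and Lemma 8, yᵢ is one plus the number of ticks of run i.

At cut p, maintain a table of the states occupied by runs 1,…,p. With each state, store the number of ticks still to come from that state at this cut. The table has constant size and is initially empty. It can be advanced by one letter in constant time: update each state, subtract one from its count if it ticks, and merge equal states.

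To insert run i, first advance the table to cut i and make a copy. Advance the copy together with run i until the state of run i occurs in the copy, or the word ends. The total number of ticks of run i is the number observed during this look-ahead, plus the stored count if the run has met an earlier one. This gives yᵢ and the new entry of the table at cut i.

Each look-ahead step for run i starts from a pair (state, cut) that lies on run i and on no earlier run. No pair is charged twice, so there are at most $4^{|A|}n$ look-ahead steps in total.

Now apply the mirror image of the deletion procedure in Section 3. If t is the word kept so far, keep position i exactly when

$$d(ta_i,t)+y_i\le k+1.$$

The values $N_c=d(tc,t)$ are maintained by the counters of [7, Algorithm 1]. Initially they all equal 1. When c is appended to t, increment $N_c$, and then replace each $N_a$ by $\min\{N_a,N_c\}$.

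By the mirror image of the proof of Theorem 7, the final word is k-reduced and congruent to w. By the mirror image of Step 4, a letter kept at position i has final attribute (d(taᵢ,t), yᵢ). This attribute is known at the moment the letter is kept.

A tight block has at most |A| letters, so a constant-size buffer suffices to sort the blocks as they are produced. By Theorem 6, the output is nfₖ(w). The total time is O(n), and the algorithm stores O(1) integers of O(log n) bits. ∎

## 8. Remaining questions

For unbounded alphabets, the algorithm of Theorem 1 takes polynomial time. We do not know whether linear time and logarithmic space can be achieved together in that setting. We also do not prove L-hardness. By Theorem 3, testing Simon's congruence is L-complete under AC⁰ Turing reductions if and only if 1LGGR is.
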